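\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\J}{J}

\begin{document}

\title{Trees with the fewest infima closed sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of vertices of a rooted tree is infima closed if it contains the nearest common ancestor of any two of its elements. Andriantiana and Wagner determined all rooted trees of given order that have the fewest such sets, which settled a problem of Klazar. We give a short, self-contained proof of their theorem, including the description of all extremal trees. It needs no computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{infimum} of two vertices of a rooted tree $T$ is their common ancestor furthest from the root, where every vertex counts as its own ancestor. A set of vertices is \emph{infima closed} if it contains the infimum of each pair of its elements. We denote the number of nonempty infima closed sets by $\I(T)$.

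Klazar \cite{Klazar} studied the average of $\I(T)$ over plane trees of order $n$. He noted that the maximum is attained by a path, and asked for the trees that attain the minimum. The answer is due to Andriantiana and Wagner \cite[Theorem 17]{AW}. For $n\geq 7$, one takes a binary tree that is filled level by level and attaches three new leaves to each of its leaves, with at most two exceptions that depend on $n$ modulo $5$. Figure~\ref{fig:T16} shows an example. The proof in \cite{AW} passes through sixteen lemmas, and several of its inductions start from a computer-generated list of extremal trees, which is used up to order $50$. We are not aware of any other proof.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.8,dot/.style={fill=black,circle,inner sep=1.2pt}]
\node[dot,label=above:{$1$}] (1) at (0,0) {};
\node[dot,label=above:{$2$}] (2) at (-2.5,-1) {};
\node[dot,label=above:{$3$}] (3) at (2.5,-1) {};
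\node[dot,label=above:{$4$}] (4) at (-4,-2) {};
\node[dot,label=above:{$5$}] (5) at (-1,-2) {};
\draw (3)--(1)--(2)--(4);
\draw (2)--(5);
\foreach \x in {1.6,2.2,2.8,3.4} {\draw (3)--(\x,-2); \node[dot] at (\x,-2) {};}
\foreach \x in {-4.9,-4.3,-3.7,-3.1} {\draw (4)--(\x,-3); \node[dot] at (\x,-3) {};}
\foreach \x in {-1.6,-1,-0.4} {\draw (5)--(\x,-3); \node[dot] at (\x,-3) {};}
\end{tikzpicture}
\caption{The extremal tree of order $16$, labelled as in Section~\ref{sec:main}.}
\label{fig:T16}
\end{figure}

The purpose of this paper is to prove the same theorem with five short lemmas. We regard an extremal tree as a binary tree whose leaves stand for \emph{blocks} of three to six vertices, and we determine the shape of this binary tree \emph{before} we know which blocks occur. Its breadth-first order turns out to sort the branches by their number of infima closed sets. Equal blocks are therefore consecutive, and seven numerical comparisons decide which blocks are possible. No analysis of heights, of the levels of leaves, or of the surroundings of small branches is needed. Both steps use one factorised formula for the effect of changing two branches (Lemma~\ref{lem:two}).

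Several ingredients come from \cite{AW}: the recursion and the shift $\J=\I+2$, the standard form, the local moves in Lemma~\ref{lem:deg} (compare \cite[Lemma 5]{AW}), the exchange and the replacement of pairs of branches \cite[Lemmas 6, 7 and 11]{AW}, and the final count modulo $5$. A sorted order also appears there, at the last stage of the proof. Exchange arguments of this type go back at least to Heuberger and Wagner \cite{HW}, and a general framework for them is given in \cite{ARW}. The ordering in Lemma~\ref{lem:order} is an analogue of Gallager's sibling property of Huffman codes \cite{Gallager}. No result of these papers is assumed below.

Section~\ref{sec:pre} contains the formulas that we need, Section~\ref{sec:structure} the structural lemmas, and Section~\ref{sec:main} the theorem. The asymptotic estimate that is deduced from this theorem in \cite[Section 5]{AW} is not repeated here.

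\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $|T|$ for the order of $T$, and call $T$ \emph{minimal} if no rooted tree of the same order has fewer infima closed sets. A \emph{branch} consists of a vertex and all its descendants. The branches at the children of the root are the \emph{root branches}; if they are $B_1,\dots,B_k$, we write $T=[B_1,\dots,B_k]$. The one-vertex tree is $\bullet$, and $S_k$ is the star of order $k$, rooted at its centre. The \emph{value} of $T$ is $\J(T)=\I(T)+2$.

\subsection{A recursion}

An infima closed set that avoids the root lies in a single root branch. A set that contains the root is infima closed exactly when its intersection with each root branch is. Hence
\begin{equation}\label{eq:I}
\I([B_1,\dots,B_k])=\sum_{i=1}^k\I(B_i)+\prod_{i=1}^k\bigl(1+\I(B_i)\bigr),
\end{equation}
and in particular
\begin{equation}\label{eq:J}
\J([A,B])=\J(A)\J(B)-1.
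\end{equation}
By \eqref{eq:I}, the values of branches increase strictly towards the root, and the value of a tree is a strictly increasing function of the value of any one branch. Thus \emph{all branches of a minimal tree are minimal}. Moreover, $\I(\bullet)=1$, and $\I(T)\geq3$ for every other tree. Table~\ref{tab:values} lists the values of some trees that we use for comparison; we do not assume that they are minimal.

\begin{table}[htbp]
\centering
\begin{tabular}{|l||c|c|c|c|c|c|c|c|c|}
\hline
tree & $\bullet$ & $S_3$ & $S_4$ & $S_5$ & $[S_4,\bullet]$ & $[S_3,S_3]$ & $[S_4,S_3]$ & $[S_4,S_4]$ & $[S_5,S_5]$\\
\hline
order & 1 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 11\\
value & 3 & 8 & 13 & 22 & 38 & 63 & 103 & 168 & 483\\
\hline
\end{tabular}
\medskip
\caption{Values obtained from \eqref{eq:I} and \eqref{eq:J}.}
\label{tab:values}
\end{table}

\subsection{Two disjoint branches}

\begin{lem}\label{lem:two}
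Let $X$ and $Y$ be disjoint branches of $T$, and let $s>1$. Suppose that every proper ancestor of the root of $X$ or of the root of $Y$ has exactly two children, and that the branches at these children have values at least $s$. Then there are numbers $0\leq p,q<1/(s-1)$ and a strictly increasing function $F$ such that replacing $X$ and $Y$ by arbitrary trees of values $x$ and $y$ yields a tree of value
\[
F\bigl((x-p)(y-q)\bigr).
\]
\end{lem}

\begin{proof}
Let $u$ be the infimum of the roots of $X$ and $Y$, and walk from the root of $X$ up to a child of $u$. By \eqref{eq:J}, the $i$-th step multiplies the current value by the value $s_i\geq s$ of the sibling branch and subtracts $1$. If there are $t\geq0$ steps, we arrive at the value $s_1\cdots s_t(x-p)$, where
\[
p=\frac1{s_1}+\frac1{s_1s_2}+\dots+\frac1{s_1\cdots s_t}<\frac1{s-1}.
\]
The same holds on the side of $Y$. So the branch at $u$ has value $c(x-p)(y-q)-1$ for a constant $c>0$, and each remaining step to the root applies an increasing affine function.
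\end{proof}

\section{The structure of minimal trees}\label{sec:structure}

\subsection{Degrees}

We first show that, with eight exceptions, the root of a minimal tree has two children, neither of which is a leaf.

\begin{lem}\label{lem:deg}
A minimal tree either has the form $[A,B]$ with $|A|,|B|\geq3$, or is one of
\[
\bullet,\quad S_2,\quad S_3,\quad S_4,\quad S_5,\quad [S_4,\bullet],\quad [S_3,\bullet,\bullet],\quad [S_4,\bullet,\bullet].
\]
\end{lem}

\begin{proof}
We use induction on the order. Let $T=[B_1,\dots,B_k]$ be minimal, with $k\geq1$ and $\I(B_1)\geq\dots\geq\I(B_k)$. Each of the following three moves alters some of the root branches and preserves $|T|$. We evaluate it by \eqref{eq:I}, writing $P$ for the product of $1+\I(B_i)$ over the unaltered root branches.
\begin{itemize}
\item[(a)] Replacing a root branch $S_2$ by two leaves lowers $\I(T)$ by $(3+4P)-(2+4P)=1$. So no root branch has order $2$.
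\item[(b)] Replacing three root branches $\bullet$ by one $S_3$ lowers $\I(T)$ by $(3+8P)-(6+7P)=P-3$. So if the root has three leaf children, then $P\leq3$, which means that $T$ is $S_4$ or $S_5$.
\item[(c)] Suppose that $k\geq3$ and $B_2\neq\bullet$, and put $b=\I(B_2)$, $c=\I(B_3)$. Detach $B_3$ and attach it to the root of $B_2$. An infima closed set of the merged branch meets $B_2$ and $B_3$ in infima closed sets, and it cannot consist of one non-root vertex of $B_2$ and a nonempty subset of $B_3$. So the merged branch has at most $(1+b)(1+c)-1-c=b+bc$ nonempty infima closed sets. The sum in \eqref{eq:I} thus rises by at most $bc-c$, while the product falls by at least $Pc$. This is impossible, since $P>\I(B_1)\geq b$.
\end{itemize}
Therefore either the conclusion holds, or the root branches of $T$ are a minimal tree $A\neq S_2$ and $j\in\{0,1,2\}$ further leaves. In the latter case \eqref{eq:I} gives $\J(T)=f_j(\J(A))$, where
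\[
f_0(x)=2x-1,\qquad f_1(x)=3x-1,\qquad f_2(x)=5x-2.
\]
If $A=\bullet$, then $T$ is $S_2$, $S_3$ or $S_4$. If $3\leq|A|\leq5$, then $A$ is a star by induction, and the order and value of $T$ are as follows.
\[
\begin{array}{c|ccc}
 & j=0 & j=1 & j=2\\ \hline
A=S_3 & (4,15) & (5,23) & \mathbf{(6,38)}\\
A=S_4 & (5,25) & \mathbf{(6,38)} & \mathbf{(7,63)}\\
A=S_5 & (6,43) & (7,65) & (8,108)
\end{array}
\]
The bold entries are the last three trees in the statement. Each other entry is beaten by the tree of the same order in Table~\ref{tab:values}.

Finally, let $|A|\geq6$. The trees $[S_3,\bullet,\bullet]$ and $[S_4,\bullet,\bullet]$ have the same orders and values as $[S_4,\bullet]$ and $[S_3,S_3]$. By induction, we may therefore assume that $A=[A_1,A_2]$, where the values $x_1,x_2$ of $A_1,A_2$ satisfy $x_1>3$. Let $C$ be the tree whose root branches are $A_2$ and $j$ leaves. Then $[A_1,C]$ has the same order as $T$, and
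\[
\J(T)-\J([A_1,C])=f_j(x_1x_2-1)-x_1f_j(x_2)+1 .
\]
This equals $x_1-2$, $x_1-3$ or $2x_1-6$ for $j=0,1,2$ respectively. It is positive in each case, a contradiction.
\end{proof}

It follows that minimal trees of orders $3,4,5$ are stars, with values $8,13,22$, and that those of order $6$ have value $38$. A minimal tree of order $7$ is $[S_3,S_3]$ or $[S_4,\bullet,\bullet]$, and both have value $63$. A minimal tree is in \emph{standard form} if all its branches of order $7$ are $[S_3,S_3]$.

For the rest of this section, $T$ is a minimal tree of order $n\geq7$ in standard form. Call a branch of $T$ \emph{large} if its order is at least $7$, and call the maximal branches of order at most $6$ \emph{blocks}. By Lemma~\ref{lem:deg}, a large branch has exactly two root branches, both of order at least $3$. Hence
\begin{equation}\label{eq:gap}
\text{blocks have values in }\{8,13,22,38\},\qquad\text{large branches have values at least }63.
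\end{equation}
The roots of the large branches and of the blocks form a binary tree, the \emph{skeleton} of $T$. If there are $m$ blocks, then $m\geq2$, and the skeleton has $m$ leaves and $m-1$ internal vertices. Lemma~\ref{lem:two} applies to any two disjoint branches rooted in the skeleton, with $s$ the least value of a block.

\subsection{The order of the branches}

\begin{lem}\label{lem:exchange}
If $X=[X_1,X_2]$ and $Y=[Y_1,Y_2]$ are distinct large branches of $T$ with $\J(X)\geq\J(Y)$, then
\[
\min\{\J(X_1),\J(X_2)\}\geq\max\{\J(Y_1),\J(Y_2)\}.
\]
\end{lem}

\begin{proof}
Put $x_i=\J(X_i)$ and $y_i=\J(Y_i)$. If $X$ and $Y$ intersect, then $Y$ lies in a root branch of $X$, say in $X_1=[A,B]$. We have $\J(X)=\J(A)\J(B)x_2-x_2-1$. Since exchanging $X_2$ with $A$ or $B$ cannot lower this value, $x_2\geq\J(A),\J(B)$. Also $x_1>\J(A),\J(B)$. The claim follows, as each $Y_i$ lies in $A$ or $B$.

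Now let $X$ and $Y$ be disjoint, with $x_1\geq x_2$ and $y_1\geq y_2$, and put $P=x_1x_2$ and $Q=y_1y_2$, so that $P\geq Q$. By Lemma~\ref{lem:two}, $\J(T)$ is a strictly increasing function of
\[
(P-1-p)(Q-1-q)=PQ-(1+q)P-(1+p)Q+(1+p)(1+q).
\]
Permuting $X_1,X_2,Y_1,Y_2$ does not change $PQ$, so no permutation can increase $(1+q)P+(1+p)Q$. Suppose that $x_2<y_1$. Then $P\geq Q$ forces $x_1>y_2$, and the products $U=x_1y_1$ and $V=x_2y_2$ satisfy
\[
U>P,\qquad U+V-P-Q=(x_1-y_2)(y_1-x_2)>0.
\]
Let $\lambda\geq\mu>0$ be the two coefficients $1+p$ and $1+q$. Put $[X_1,Y_1]$ in the position with coefficient $\lambda$, and $[X_2,Y_2]$ in the other. This gives
\[
\lambda U+\mu V=(\lambda-\mu)U+\mu(U+V)>\lambda P+\mu Q\geq(1+q)P+(1+p)Q,
\]
a contradiction.
\end{proof}

Draw the skeleton so that the branch at a left child has at least the value of the branch at its sibling. Number the vertices of the skeleton $1,\dots,2m-1$, level by level from the root, and from left to right within each level.

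\begin{lem}\label{lem:order}
For $1\leq i<m$, the children of $i$ are $2i$ and $2i+1$. The blocks are rooted at $m,\dots,2m-1$, and their orders are nonincreasing along this list.
\end{lem}

\begin{proof}
Let $z_i$ be the value of the branch at $i$. We show by induction that $z_1\geq z_2\geq\cdots$. Assume that $z_1\geq\dots\geq z_i$. If $i=1$, or if $i$ and $i+1$ are siblings, then clearly $z_i\geq z_{i+1}$. Otherwise the parent of $i$ precedes the parent of $i+1$, whose number is at most $i$, and Lemma~\ref{lem:exchange} gives $z_i\geq z_{i+1}$.

By \eqref{eq:gap}, the $m-1$ internal vertices of the skeleton now come first, followed by the roots of the blocks, by nonincreasing order of the blocks. After the root, the numbering lists the two children of $1$, then those of $2$, and so on. So the children of $i$ are $2i$ and $2i+1$.
\end{proof}

\subsection{Excluded blocks}

\begin{lem}\label{lem:blocks}
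All but at most two blocks of $T$ are $S_4$. The remaining blocks are all $S_3$ or all $S_5$.
\end{lem}

\begin{proof}
Let $s\geq8$ be the least value of a block. Take two disjoint branches rooted in the skeleton, with values $x,y$, and replace them by trees of the same total order with values $x'<x$ and $y'>y$. With $p,q$ as in Lemma~\ref{lem:two},
\[
(x-p)(y-q)-(x'-p)(y'-q)=xy-x'y'+p(y'-y)-q(x-x')>xy-x'y'-\frac{x-x'}{s-1}.
\]
The replacement therefore contradicts the minimality of $T$ whenever
\begin{equation}\label{eq:test}
x-x'\leq(s-1)(xy-x'y').
\end{equation}
We use the following replacements, taking the new trees from Table~\ref{tab:values}.
\[
\begin{array}{c|c|c|c|c}
\text{orders} & (x,y) & (x',y') & x-x' & xy-x'y'\\ \hline
(6,3)\to(5,4) & (38,8) & (22,13) & 16 & 18\\
(6,4)\to(5,5) & (38,13) & (22,22) & 16 & 10\\
(5,6)\to(4,7) & (22,38) & (13,63) & 9 & 17\\
(6,6)\to(5,7) & (38,38) & (22,63) & 16 & 58\\
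(5,3)\to(4,4) & (22,8) & (13,13) & 9 & 7\\
(7,3)\to(5,5) & (63,8) & (22,22) & 41 & 20\\
(11,5)\to(9,7) & (483,22) & (168,63) & 315 & 42
\end{array}
\]
The first six rows satisfy \eqref{eq:test} because $s\geq8$, and the last row satisfies it if $s\geq13$.

As $T$ has at least two blocks, the first four rows exclude blocks of order $6$. So every block is $S_3$, $S_4$ or $S_5$, and by the fifth row $S_3$ and $S_5$ do not both occur. Suppose that one of these two occurs at least three times. By Lemma~\ref{lem:order}, three copies are rooted at consecutive numbers, and two of these roots are siblings. Thus $T$ has disjoint branches $[S_3,S_3]$ and $S_3$, or disjoint branches $[S_5,S_5]$ and $S_5$. The sixth row excludes the first case. In the second case no block is $S_3$, so $s\geq13$, and the last row excludes it.
\end{proof}

\section{The main result}\label{sec:main}

For $n\geq7$, let $m$ and $r$ be the unique integers with
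\[
n+1=5m+r,\qquad -2\leq r\leq2.
\]
Start with the binary tree on $1,\dots,2m-1$ in which each $i<m$ has the children $2i$ and $2i+1$. Attach three leaves to each of the vertices $m,\dots,2m-1$, except that the first $r$ of them receive four leaves if $r>0$, and the last $|r|$ of them receive two leaves if $r<0$. The resulting tree has order $n$, and we call it $T_n$.

\begin{thm}[Andriantiana and Wagner]\label{thm:main}
Let $n\geq7$. If $n\not\equiv2\pmod5$, then $T_n$ is the only minimal tree of order $n$. If $n\equiv2\pmod5$, there are exactly two minimal trees: $T_n$, and the tree obtained from $T_n$ by replacing its unique branch $[S_3,S_3]$ by $[S_4,\bullet,\bullet]$.
\end{thm}

\begin{proof}
Let $T$ be a minimal tree of order $n$. Its branches of order $7$ are pairwise disjoint, and replacing each $[S_4,\bullet,\bullet]$ among them by $[S_3,S_3]$ gives a minimal tree $T^*$ in standard form. Suppose that $T^*$ has $m'$ blocks, of which $a$ are $S_5$ and $b$ are $S_3$. By Lemma~\ref{lem:blocks}, the other blocks are $S_4$, we have $a,b\leq2$, and $ab=0$. Counting vertices gives
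\[
n=(m'-1)+4m'+a-b,
\]
so $m'=m$ and $a-b=r$. This determines the blocks, and Lemma~\ref{lem:order} determines the skeleton and the position of each block. Hence $T^*=T_n$, and in particular $T_n$ is minimal.

If $r\neq-2$, then $T_n$ has no branch of order $7$, so $T=T_n$. If $r=-2$, that is, if $n\equiv2\pmod5$, then $T_n$ has exactly one such branch, rooted at $m-1$. So $T$ is one of the two trees in the statement. They have the same value, so both are minimal. They are not isomorphic, since only one of them has a branch $[S_4,\bullet,\bullet]$.
\end{proof}

\begin{rem}
The tree $T_n$ is the one constructed in \cite[Theorem 17]{AW}. The integer $h$ used there is defined by $5\cdot2^{h-1}+1<n\leq5\cdot2^h+1$, or equivalently by $2^{h-1}<m\leq2^h$. Our vertices $1,\dots,2^h-1$ form a complete binary tree of height $h-1$. For $r=0$, the leftmost $m-2^{h-1}$ vertices of its last level, namely those numbered below $m$, carry a branch $[S_4,S_4]$, and the other $2^h-m$ carry a branch $S_4$. Our numbering is the canonical order of \cite{AW}, so for $r\neq0$ the leaves are added or removed in the same places.
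\end{rem}

\begin{thebibliography}{9}

\bibitem{ARW}
E.~O.~D. Andriantiana, V.~Razanajatovo Misanantenaina and S.~Wagner,
Extremal trees with fixed degree sequence,
arXiv:2008.00722, 2020.

\bibitem{AW}
E.~O.~D. Andriantiana and S.~Wagner,
Trees with minimum number of infima closed sets,
arXiv:2008.10225, 2020.

\bibitem{Gallager}
R.~G. Gallager,
Variations on a theme by Huffman,
\emph{IEEE Trans. Inform. Theory} 24 (1978), 668--674.

\bibitem{HW}
C.~Heuberger and S.~Wagner,
Maximizing the number of independent subsets over trees with bounded degree,
\emph{J. Graph Theory} 58 (2008), 49--68.

\bibitem{Klazar}
M.~Klazar,
Twelve countings with rooted plane trees,
\emph{European J. Combin.} 18 (1997), 195--210; addendum, ibid., 739--740.

\end{thebibliography}

\end{document}
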